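\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{A solution of Etzion's problem on diameter perfect Lee codes for distance six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $\Z^n$ with minimum Lee distance $6$ has density at most $1/(4n^2+2)$, and it is called diameter perfect if equality holds. In 2011, Etzion asked which diameter perfect Lee codes of distance greater than $4$ exist. For distance $6$, Zhang and Ge answered this question for linear codes. In this paper, we answer it for all codes, with no assumption of linearity or periodicity: for $n\ge3$, such a code exists if and only if $n=3$ or $n=11$.
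\end{abstract}

\section{Introduction}
The search for perfect codes in the Lee metric began with Golomb and Welch \cite{GW}, and its geometric side goes back to Minkowski's packing of octahedra \cite{M}. For $x\in\Z^n$, write $\|x\|=|x_1|+\cdots+|x_n|$. The Lee distance between $x$ and $y$ is $\|x-y\|$, and the Lee sphere of radius $r$ is
\[\mathcal{S}(n,r)=\{x\in\Z^n:\|x\|\le r\}.\]
A code is a subset $C$ of $\Z^n$, and it is linear if it is a subgroup. It is perfect if the translates of $\mathcal{S}(n,r)$ by its codewords tile $\Z^n$.

Golomb and Welch conjectured that no perfect Lee code exists for $n\ge3$ and $r\ge2$; see \cite{HK} for a survey. Leung and Zhou \cite{LZhou} proved this for linear codes of radius $2$. Recently, Chen, Huang and Luo proved the conjecture, first for linear codes \cite{CHL1} and then for all codes \cite{CHL2}.

A perfect code has odd minimum distance. For even distance, the corresponding notion is that of a diameter perfect code, due to Ahlswede, Aydinian and Khachatrian \cite{AAK}. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. The double sphere
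\[\mathcal{A}_i(n,r)=\mathcal{S}(n,r)\cup(e_i+\mathcal{S}(n,r))\]
has diameter $2r+1$. Hence its translates by a code of minimum distance at least $2r+2$ are disjoint, and such a code has upper density at most $1/|\mathcal{A}_1(n,r)|$. Here densities are taken along the cubes $[-s,s]^n$.

\begin{definition}
Let $d=2r+2$. A code $C\subseteq\Z^n$ is a \emph{diameter perfect Lee code} of distance $d$, or a $DPL(n,d)$ code, if it has minimum distance at least $d$ and upper density $1/|\mathcal{A}_1(n,r)|$.
\end{definition}

The usual definitions are stated in terms of tilings by double spheres \cite{E,HA}. They imply the one above and agree with it for linear codes, so our main theorem holds under any of them.

There are $DPL(n,4)$ codes for all $n$, and $DPL(2,d)$ codes for all even $d$ (see \cite{E,HA}). Minkowski's lattice gives a $DPL(3,6)$ code. This led Etzion to the following question.

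\begin{problem}[\cite{E}]\label{prob}
Apart from Minkowski's code, which $DPL(n,d)$ codes with $n\ge3$ and $d>4$ exist?
\end{problem}

Horak and AlBdaiwi \cite{HA} conjectured that $(n,d)=(3,6)$ is the only possibility. Zhang and Ge found a counterexample, again of distance $6$, and settled the linear case for this distance.

\begin{theorem}[\cite{ZG}]\label{thmZG}
Let $n\ge3$. A linear $DPL(n,6)$ code exists if and only if $n=3$ or $n=11$.
\end{theorem}

Both examples are easy to describe. Call a vector \emph{even} or \emph{odd} according to the parity of its coordinate sum. For $n=3$, take the even vectors with $x_1+7x_2+11x_3\equiv0\pmod{19}$. For $n=11$, take the even vectors whose reduction modulo $3$ lies in the ternary Golay code.

Linearity is a real restriction. For instance, there are uncountably many $DPL(n,4)$ codes for every $n\ge3$ \cite{HA}. In this paper, we determine the dimensions in Problem~\ref{prob} for distance $6$, the only distance at which sporadic examples are known. We do not treat distances $d\ge8$.

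\begin{theorem}\label{mainthm}
Let $n\ge3$. A $DPL(n,6)$ code exists if and only if $n=3$ or $n=11$.
\end{theorem}

This also determines the parameters over finite alphabets.

\begin{corollary}\label{cor}
Let $n\ge3$ and $q\ge6$. There is a code in $\Z_q^n$ with minimum Lee distance at least $6$ and $q^n/(4n^2+2)$ codewords if and only if either $n=3$ and $38\mid q$, or $n=11$ and $6\mid q$.
\end{corollary}

Our proof loosely resembles the counting scheme by which Leung and Zhang \cite{LZ} proved Woldar's conjecture on purely singular splittings. They obtain a divisibility condition from an exact count and then enlarge each element under study to a set. The packing property bounds the total size of these sets, and equality in the resulting chain of inequalities fixes the structure. We have no finite group here, and we enlarge a point to its neighbourhood rather than to a coset (Lemma~\ref{enlarge}).

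The particular products that we count, their second moments, and their reduction modulo $3$ and $5$ come from Leung and Zhou \cite{LZhou}. Densities were used in place of finite counts for Lee codes by Horak and Kim \cite{HK}. Group ring arguments such as those of \cite{LZhou} also use that level sets have integer size and are closed under inversion. Both properties are lost for nonlinear codes, and Lemmas~\ref{enlarge} and~\ref{structure} take their place.

\section{Proof of Theorem~\ref{mainthm}}
Throughout this section, $n\ge3$ and
\[N=2n,\qquad \lambda=N-2,\qquad V=2n^2+1=\frac{N^2}{2}+1.\]
Let $\Lambda$ be the lattice of even vectors, and put
\[U=\{\pm e_1,\dots,\pm e_n\},\qquad K=\{x\in\Lambda:\|x\|\le2\}.\]
Then $|U|=N$, $|K|=V$ and $|\mathcal{A}_i(n,2)|=2V$. Moreover, $K-K=\{x\in\Lambda:\|x\|\le4\}$. We first pass to a tiling of $\Lambda$.

\begin{lemma}\label{reduce}
If a $DPL(n,6)$ code exists, then there is a set $C\subseteq\Lambda$ such that the sets $c+K$, $c\in C$, partition $\Lambda$.
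\end{lemma}

\begin{proof}
Let $C_0$ be a $DPL(n,6)$ code. Along a suitable sequence of cubes, each of the $n$ sets $C_0+\mathcal{A}_i(n,2)$ has density tending to $1$. Hence their intersection contains arbitrarily large cubes. Translating these cubes to the origin and taking a pointwise convergent subsequence, we obtain a code $C$ of minimum distance at least $6$ with $C+\mathcal{A}_i(n,2)=\Z^n$ for all $i$.

Thus, for each edge $\{x,x+t\}$ with $t\in U$, exactly one codeword is within distance $2$ of an endpoint. Consider the edges at $x$. If some codeword is within distance $2$ of $x$, then it is the codeword of all these edges. Otherwise, all their codewords are at distance $3$ from $x$. In both cases, these codewords have the same parity. Since the grid is connected, all codewords have the same parity, and we may assume $C\subseteq\Lambda$. An even point is never at distance $3$ from a codeword, so it is within distance $2$ of exactly one.
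\end{proof}

Fix such a set $C$. Let $f$, $E$ and $O$ be the indicator functions of $C$, $\Lambda$ and $\Z^n\setminus\Lambda$. For $m\ge1$, define commuting operators on functions on $\Z^n$ by
\[T_mg(x)=\sum_{t\in U}g(x+mt),\qquad K_mg(x)=\sum_{v\in K}g(x+mv),\]
and write $f_m=T_mf$. Then $K_1f=E$, and expanding $T_m^2$ gives
\begin{equation}\label{eK}
2K_m=T_m^2+T_{2m}-\lambda.
\end{equation}
For a prime $p$, we have $T_m^p\equiv T_{pm}$ and $K_m^p\equiv K_{pm}\pmod p$. The next lemma is the well-known dilation lemma (see \cite{T,S,HK}), whose short proof we recall.

\begin{lemma}\label{dilate}
If $\gcd(m,V)=1$, then $K_mf=E$. In particular, no two distinct codewords differ by an element of $m(K-K)$, and $f_m\le1$.
\end{lemma}

\begin{proof}
Suppose that $K_mf=E$ and that $p$ is a prime not dividing $V$. Then $K_{pm}f\equiv K_m^pf=V^{p-1}E\equiv E\pmod p$, so $K_{pm}f-E\ge0$. Since $K_m(K_{pm}f-E)=VE-VE=0$, we get $K_{pm}f=E$. The first assertion follows by induction. It says that the sets $c+mK$ are disjoint, which gives the other two.
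\end{proof}

Since $V$ is odd, Lemma~\ref{dilate} applies to all powers of $2$. From now on, $m$ denotes an element of $\{1,2,4,8,\dots\}$. As $2U\subseteq K-K$, we have $f\cdot f_{2m}=0$. Define
\[X_m=T_mT_{2m}f,\qquad X=X_1,\qquad Y=T_1T_4f.\]
The functions $X$ and $Y$ vanish at even points, and $X_m$ vanishes at odd points when $m\ge2$. Accordingly, put $E_1=O$, and $E_m=E$ for $m\ge2$.

\begin{lemma}\label{local}
We have $f_{3m}\le X_m\le(N+f_{3m})/2$. If $f_m(x)=1$, then $X_m(x)=1$ and $f_{3m}(x)=0$.
\end{lemma}

\begin{proof}
We have $X_m(x)=f_m(x)+f_{3m}(x)+a$, where $a$ is the number of codewords $x+m(t+2t')$ with $t,t'\in U$ and $t\ne\pm t'$. If $f_m(x)=1$, then Lemma~\ref{dilate} excludes every codeword $x+mv$ with $\|v\|=3$, and all assertions hold at $x$. Suppose $f_m(x)=0$. If $x+mv$ and $x+mv'$ are distinct codewords with $\|v\|=\|v'\|=3$, then $\|v-v'\|=6$ by Lemma~\ref{dilate}. So $v$ and $v'$ have no nonzero coordinate of the same sign. This gives $2a+f_{3m}(x)\le N$, and the upper bound follows.
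\end{proof}

To count, fix a nonprincipal ultrafilter on the positive integers. For a bounded function $g$, let $\av{g}$ be $2V$ times the limit, along this ultrafilter, of the average of $g$ over $[-s,s]^n$. This functional is linear, positive and translation invariant. Hence
\[\av{T_jg}=N\av{g},\quad \av{g\cdot T_jh}=\av{T_jg\cdot h},\quad \av{E}=\av{O}=V,\quad \av{f}=1.\]
In particular, $\av{f_j}=N$ and $\av{X_m}=\av{Y}=N^2$. For $A\subseteq\Z^n$, write $\mu(A)=\av{\one_A}$. A property holds \emph{almost everywhere} if it fails only on a set $A$ with $\mu(A)=0$. The class of such sets is closed under translations and finite unions, and each of them misses arbitrarily large cubes. Finally, put
\[\beta_m=\av{f_{2m}f_{4m}}=\av{fX_{2m}},\]
so that $0\le\beta_m\le N$.

\begin{lemma}\label{identities}
The following identities hold:
\begin{align}
T_mf_m&=2E+\lambda f-f_{2m},\label{e1}\\
T_m^3f&=2NE_m+\lambda f_m-X_m,\label{e2}\\
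T_mX_m&=(2N-2)E-\lambda f+\lambda f_{2m}+f_{4m},\label{e3}\\
T_1Y&=2NE+\lambda f_4-X_2.\label{e4}
\end{align}
Consequently,
\begin{align}
X_m+f_{3m}&\equiv2NE_m+\lambda f_m\pmod3,\label{mod3}\\
Y+f_5&\equiv2N(N^2-1)O+\lambda(\lambda+1)f_1-2\lambda X\pmod5,\label{mod5}
\end{align}
and
\begin{align}
\av{X_m^2}&=3N^2-4N+\beta_m,\label{XX}\\
\av{XY}&=2N^2-N+\lambda\beta_1,\label{XY}\\
\av{Y^2}&=3N^2-4N+\av{f_2f_8}\le3N^2-3N.\label{YY}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{e1} follows from \eqref{eK} and Lemma~\ref{dilate}. Applying $T_m$ to it gives \eqref{e2}. Applying $T_{2m}$ to it, and using \eqref{e1} for $2m$, gives \eqref{e3}. Applying $T_4$ to its case $m=1$ gives \eqref{e4}.

Reducing \eqref{e2} modulo $3$, we obtain \eqref{mod3}. By \eqref{e1}--\eqref{e3},
\[T_1^4f=(2N^2-2)E+\lambda(\lambda+1)f-2\lambda f_2-f_4.\]
Applying $T_1$ and reducing modulo $5$, we obtain \eqref{mod5}.

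Since $\av{X_m^2}=\av{f_{2m}\cdot T_mX_m}$ and $\av{XY}=\av{f_4\cdot T_1X}$, equations \eqref{XX} and \eqref{XY} follow from \eqref{e3}. Similarly, \eqref{e4} gives $\av{Y^2}=2N^2+\lambda N-\av{f_4X_2}$. By \eqref{e1}, we have $\av{f_4X_2}=\av{f_2\cdot T_4f_4}=2N-\av{f_2f_8}$, and \eqref{YY} follows.
\end{proof}

We shall often use \eqref{mod5} through the following observation: if $a\ge0$, $b\le4$ and $a\equiv b\pmod5$, then $a\ge b$. The next lemma is our packing bound for the neighbourhood of a point.

\begin{lemma}\label{enlarge}
Let $j$ be an odd positive integer and let $x$ be an odd point. Suppose that $s$ of the neighbours $y\in x+U$ satisfy $T_1f_j(y)-f_j(x)\ge h$. Then
\[sh\le2(N-f_j(x)).\]
\end{lemma}

\begin{proof}
The quantity $T_1f_j(y)-f_j(x)$ is nonnegative for every $y\in x+U$. By \eqref{eK}, its sum over all these $y$ is
\[(T_1^2-N)f_j(x)=(2K_1-2-T_2)f_j(x)\le2K_1f_j(x)-2f_j(x).\]
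It remains to note that $K_1f_j=T_jE=NO$.
\end{proof}

We first consider the two residue classes of $n$ for which $3$ divides $V$.

\begin{lemma}\label{n1}
We have $n\not\equiv1\pmod3$.
\end{lemma}

\begin{proof}
Otherwise $N\equiv2\pmod3$, and \eqref{mod3} gives $X+f_3\equiv1\pmod3$ at odd points. Hence $(X-1)(X-4)+2f_3\ge0$ at these points. By \eqref{XX},
\[0\le\av{X^2}-5N^2+4V+2N=\beta_1+4-2N\le4-N,\]
a contradiction.
\end{proof}

\begin{lemma}\label{n2}
If $n\equiv2\pmod3$, then $n=11$.
\end{lemma}

\begin{proof}
Here $N\equiv1\pmod3$. Put $D=X+f_1-2O$. By \eqref{mod3}, we have $X+f_1+f_3\equiv2\pmod3$ at odd points, so $D\ge-f_3$. Since $X\ge f_3$ and $f_1\le1$, it also follows that $X\ge1$ at odd points, so $D\ge-1$. By \eqref{e1} and \eqref{e3},
\begin{equation}\label{eD}
T_1D=(\lambda-1)f_2+f_4.
\end{equation}
Therefore $\av{DX}=\av{f_2\cdot T_1D}=(N-3)N+\beta_1$ and $\av{Df_1}=\av{f\cdot T_1D}=0$. Hence
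\begin{equation}\label{DD}
\av{D}=N-2,\qquad \av{D^2}=N^2-5N+4+\beta_1.
\end{equation}

Suppose first that $N=10$. At odd points, \eqref{mod5} reads
\[Y+f_5\equiv2f_1-X\equiv3-D-2f_1\pmod5.\]
The last expression is at most $4$, so $Y+f_5\ge3O-D-2f_1$. Taking means gives $110\ge153-8-20$, which is false. Thus $N\ge16$.

Let $Q=\{x:X(x)\ge8\}$. We claim that $X=f_3=N$ on $Q$. Let $x\in Q$. By Lemma~\ref{local}, we have $D(x)=X(x)-2$. Exactly $N-X(x)$ neighbours $y$ of $x$ have $f_2(y)=0$. For each of them, \eqref{eD} and the bound $D\ge-f_3$ give
\[1\ge T_1D(y)\ge X(x)-2-\bigl(T_1f_3(y)-f_3(x)\bigr).\]
By Lemmas~\ref{enlarge} and~\ref{local},
\[(N-X(x))(X(x)-3)\le2(N-f_3(x))\le4(N-X(x)).\]
As $X(x)-3\ge5$, this forces $X(x)=f_3(x)=N$, proving the claim.

Put $\theta=\mu(Q)$ and $\Phi=D^2-5D-6f_3$. Outside $Q$ we have $-1\le D\le5$, and $f_3\ge1$ wherever $D=-1$. So $\Phi\le0$ outside $Q$, while $\Phi=N^2-15N+14$ on $Q$. By \eqref{DD},
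\[N^2-16N+14+\beta_1=\av{\Phi}\le\theta(N^2-15N+14).\]
On the other hand, $x+3U\subseteq C$ for every $x\in Q$, and so
\[\beta_1=\av{fX_2}\ge\av{ff_6}=\sum_{t\in U}\av{f(\cdot-3t)f(\cdot+3t)}\ge N\theta.\]
Thus $(1-\theta)(N^2-16N+14)\le0$, and $\theta\ge1$ because $N\ge16$. Now $N=\av{f_3}\ge N\theta\ge N$. Equality shows that $f_3\in\{0,N\}$ almost everywhere.

Passing to a pointwise limit of translates of $C$ by even vectors, we may assume that $f_3\in\{0,N\}$ everywhere. Then $f(x+3t)$ does not depend on $t\in U$, so $C$ is invariant under $3\Lambda$. Reduction modulo $3$ identifies $\Lambda/3\Lambda$ with $\mathbb{F}_3^n$, and it maps $K$ bijectively onto the Hamming ball of radius $2$. Hence the image of $C$ is a perfect ternary two-error-correcting code. By the classification of perfect codes over finite fields \cite{Ti}, such a code of length $n\ge3$, linear or not, has $n=11$.
\end{proof}

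It remains to consider $3\mid n$. In this case, the functions $X_m$ exceed $3$ only rarely.

\begin{lemma}\label{structure}
Suppose that $3\mid n$, and let $H_m=\{x:X_m(x)\ge4\}$.
\begin{itemize}
\item[(a)] We have $f_{3m}\le1$ and $X_m\le(N+1)/2$. Moreover, $X_m\equiv2f_{3m}\pmod3$ wherever $f_m=0$, and $X_m\ge5$ on $H_m$.
\item[(b)] We have $\beta_m\le4$, $\av{X_m^2\one_{H_m}}\le10$, $\av{X_m\one_{H_m}}\le2$ and $\mu(H_m)\le2/5$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $3\nmid V$, Lemma~\ref{dilate} gives $f_{3m}\le1$. The other assertions follow from Lemma~\ref{local} and \eqref{mod3}.

(b) Put $\Psi_m=X_m(X_m-3)+2f_m+2f_{3m}$. Then $\Psi_m\ge0$ by (a), and $\av{\Psi_m}=\beta_m$ by \eqref{XX}. Since $\av{f}=1$ and $\beta_m=\av{fX_{2m}}$, the Cauchy--Schwarz inequality gives
\[\beta_m(\beta_m-3)\le\av{fX_{2m}(X_{2m}-3)}\le\av{f\Psi_{2m}}\le\beta_{2m}.\]
The supremum $b$ of all the $\beta_m$ is finite, and it satisfies $b(b-3)\le b$. Hence $b\le4$. On $H_m$ we have $25\le5X_m\le X_m^2\le\frac52\Psi_m$, and the remaining bounds follow.
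\end{proof}

\begin{lemma}\label{n0}
If $3\mid n$, then $n=3$.
\end{lemma}

\begin{proof}
Suppose that $n>3$, so that $6\mid N$ and $N\ge12$. Let
\[\Omega=\{x\in\Lambda:f(x)=f_2(x)=f_4(x)=0\}.\]
We distinguish the residues of $N$ modulo $5$.

\medskip
\noindent\textbf{Case (1): $N\equiv3\pmod5$.}
By \eqref{mod5}, we have $Y+f_5\equiv3+2f_1-2X\pmod5$ at odd points. For $X=0,1,2,3$, the residue is $3,3,4,2$, respectively. Hence $Y+f_5\ge3-X/3$ at odd points outside $H_1$. On $H_1$ we have $3-X/3\le4/3$, and $\mu(H_1)\le2/5$. Therefore
\[N^2+N\ge3V-\frac{N^2}{3}-1.\]
This says that $N^2-6N+12\le0$, which is impossible.

\medskip
\noindent\textbf{Case (2): $N\equiv4\pmod5$.}
Now $Y+f_5\equiv X+f_1\pmod5$. Outside $H_1$ we have $X+f_1\le3$, so $Y+f_5\ge X$ and $X(X-Y)\le3f_5$. On $H_1$ we use $X(X-Y)\le X^2$. By \eqref{XX}, \eqref{XY} and Lemma~\ref{structure},
\[(N-3)(N-4)\le(N-3)(N-\beta_1)=\av{X(X-Y)}\le3N+10.\]
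This is false for $N\ge12$.

\medskip
\noindent\textbf{Case (3): $N\equiv1\pmod5$.}
Here $N\ge36$ and $Y+f_5\equiv2X\pmod5$. We claim that
\[Y(Y-5)\ge-\tfrac43X-6(f_1+f_3+f_5).\]
The left side is always at least $-6$, so we may assume that $f_1=f_3=f_5=0$ and $X<6$. Then either $X=0$ and $Y\equiv0\pmod5$, or $X=3$ and $Y\equiv1\pmod5$. The claim holds in both cases. Taking means and using \eqref{YY}, we get
\[-2N^2-3N\ge-\tfrac43N^2-18N.\]
Hence $N\le22$, a contradiction.

\medskip
\noindent\textbf{Case (4): $N\equiv0\pmod5$.}
Here $N\ge30$ and $f_5\equiv2f_1-X-Y\pmod5$. Applying $T_1$ and using \eqref{e1}, \eqref{e3} and \eqref{e4}, we obtain
\[T_1f_5\equiv1+X_2\pmod5\quad\text{on }\Omega.\]
Thus $T_1f_5\ge1+X_2$ on $\Omega\setminus H_2$. Since $\mu(\Lambda\setminus\Omega)\le2N+1$, Lemma~\ref{structure} gives
\[N^2=\av{T_1f_5}\ge V+N^2-4(2N+1)-3.\]
Hence $N^2\le16N+12$, a contradiction.

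\medskip
\noindent\textbf{Case (5): $N\equiv2\pmod5$.}
Here $5\mid\lambda$ and $5\nmid V$, so $f_5\le1$ by Lemma~\ref{dilate}. Put $J=Y+f_5-2O$. By \eqref{mod5}, the values of $J$ are nonnegative multiples of $5$. From $K_1f=E$ and \eqref{e4}, we get
\begin{equation}\label{eJ}
K_1J=\lambda O,\qquad T_1J=\lambda f_4-X_2+T_1f_5.
\end{equation}
In particular, $J\le\lambda$ and $\av{J}=\lambda$.

We claim that $J$ takes only the values $0$ and $\lambda$. Otherwise, there is an odd point $x$ with $5\le J(x)\le\lambda-5$, and then $6\le Y(x)\le N-5$. Exactly $N-Y(x)$ neighbours $y$ of $x$ have $f_4(y)=0$. For each of them, \eqref{eJ} gives $T_1f_5(y)\ge T_1J(y)\ge J(x)$, that is, $T_1f_5(y)-f_5(x)\ge Y(x)-2$. By Lemma~\ref{enlarge},
\[(N-Y(x))(Y(x)-2)\le2(N-f_5(x)).\]
If $Y(x)=6$, then $f_5(x)=1$ and $4(N-6)\le2(N-1)$. If $7\le Y(x)\le N-5$, then $5(N-7)\le2N$. Both inequalities fail for $N\ge12$, proving the claim.

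Write $J=\lambda\one_R$, so that $K_1\one_R=O$ and $\mu(R)=1$. By \eqref{eJ} and Lemma~\ref{structure}(a),
\[\lambda(T_1\one_R-f_4)\ge-X_2\ge-\frac{N+1}{2}>-\lambda.\]
Hence the integer-valued function $T_1\one_R-f_4$ is nonnegative. It is annihilated by $K_1$, so it is zero. It follows that $Y=T_1f_4=N$ on $R$, and therefore $f_5=0$ on $R$. At all other odd points, $Y=2-f_5$. Thus $\av{(Y-2O)^2}=\lambda^2+N$. By \eqref{YY}, the same mean equals $\lambda^2+\av{f_2f_8}$. Therefore $\av{f_2f_8}=N$, which means that
\begin{equation}\label{e28}
f_2=f_8\quad\text{almost everywhere}.
\end{equation}

Write $u=T_2$. By \eqref{e1} for $m=2$ and $m=4$, up to integer multiples of $E$ we have $f_4=(\lambda-u^2)f$ and $f_8=\lambda f-(\lambda-u^2)^2f$. So \eqref{e28} shows that $P(u)f$ agrees almost everywhere with an integer multiple of $E$, where
\[P(u)=(u^2-\lambda)^2+u-\lambda.\]
Let $p$ be a prime divisor of $4\lambda-3=4N-11$. Since $3\mid N$, we have $p\ge5$. Over $\mathbb{F}_p$, put $w=u-\frac12$. Then $P(u)=w^3(w+2)$, and hence
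\[u^p=\tfrac12+w^p\equiv\tfrac12+(-2)^{p-3}w^3=\tfrac12+\tfrac14w^3\pmod{P(u)}.\]
We apply this to $f$. We have $u^pf\equiv f_{2p}\pmod p$. On $\Omega$, equations \eqref{e1} and \eqref{e2} give $f=uf=0$, $u^2f=2$ and $u^3f=2N-X_2$. Consequently, there is an integer $c$ such that
\begin{equation}\label{ep}
4f_{2p}+X_2\equiv c\pmod p\quad\text{almost everywhere on }\Omega.
\end{equation}

Finally, consider the sets
\[A=\{x\in\Lambda:X_2(x)=3\},\qquad B=\{x\in\Lambda:X_2(x)\in\{0,2\}\},\]
on both of which $f_2=0$. Put $I=(X_2-f_2-2f_6)/3$, so that $\av{I}=N^2/3-N$. By Lemmas~\ref{local} and~\ref{structure}, we have $I=0$ where $X_2\le2$, $I=1$ on $A$, and $1\le I\le X_2/3$ on $H_2$. Also, $X_2=1$ exactly where $f_2=1$. Therefore
\[\mu(A)\ge\frac{N^2}{3}-N-1>2N+1,\qquad \mu(B)\ge V-\av{I}-N=\frac{N^2}{6}+1.\]
As $\av{f+f_4+f_{2p}}=2N+1$, the part of $A\cap\Omega$ on which $f_{2p}=0$ has positive measure. Hence $c\equiv3\pmod p$. By \eqref{ep}, almost everywhere on $B\cap\Omega$ we have $4f_{2p}\equiv1$ or $3\pmod p$. Since $p\ge5$, this implies $f_{2p}\ge2$ there. It follows that
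\[\frac{N^2}{6}+1\le\mu(B)\le\av{f+f_4+\tfrac12f_{2p}}=1+\frac{3N}{2}.\]
So $N\le9$, a contradiction.
\end{proof}

\bigskip
\noindent\textit{Proof of Theorem~\ref{mainthm}.}
If a $DPL(n,6)$ code exists, then Lemma~\ref{reduce} provides a set $C$ as above. Lemmas~\ref{n1}, \ref{n2} and~\ref{n0} show that $n=3$ or $n=11$. Conversely, such codes exist in both dimensions by Theorem~\ref{thmZG}. \qed

\bigskip
\noindent\textit{Proof of Corollary~\ref{cor}.}
Since $q\ge6$, the preimage in $\Z^n$ of such a code is a $DPL(n,6)$ code. Hence $n=3$ or $n=11$, and $4n^2+2$ equals $2\cdot19$ or $2\cdot3^5$, respectively. This number divides $q^n$, which gives the condition on $q$. Conversely, the two lattices described after Theorem~\ref{thmZG} contain $38\Z^3$ and $6\Z^{11}$, respectively, so their reductions modulo $q$ are the required codes. \qed

\end{document}
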